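\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\PSL}{\mathrm{PSL}_2(\R)}

\begin{document}

\title{Margulis Invariants and Maximally Stretched Laminations over Number Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Margulis's sign condition for the properness of an affine action on $\R^3$ is not sufficient in general, already for two generators. We prove that it is sufficient for two-generator groups with algebraic coefficients and convex cocompact linear part. Consequently properness is decidable for these groups. The same holds for actions on anti-de Sitter space. The obstruction in both cases is an irrational geodesic lamination, which we exclude by Mahler's method.
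\end{abstract}

\maketitle

\section{introduction}

Margulis discovered in 1983 that a nonabelian free group can act properly on $\R^3$ by affine Lorentzian isometries (cf.\ \cite{margulis}). He attached to each element $\gamma$ a signed displacement $\alpha(\gamma)$, and proved that in a proper action these numbers all have the same sign. Goldman and Margulis \cite{GM} identified $\alpha(\gamma)$ with the derivative of the length $\ell(\gamma)$ of a closed geodesic under a deformation of a hyperbolic surface. It was conjectured that the sign condition is also sufficient for properness.

The conjecture is true for a pair of pants, but the general criterion is stronger. By Goldman, Labourie and Margulis \cite{GLM}, the ratio $\alpha/\ell$ must be bounded away from zero. On a one-holed torus it can happen that $\alpha$ is positive on every closed geodesic and vanishes on an irrational measured lamination. These counterexamples are due to Goldman, Labourie, Margulis and Minsky; see \cite{CDG}, \cite{gueritaud} and the survey \cite{DDGS}. The lamination is the one maximally stretched by an optimal Lipschitz vector field \cite{DGK1}, in analogy with Thurston's theory of best Lipschitz maps \cite{thurston}, \cite{GK}.

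The same laminations stand in the way of deciding properness. A proper action has a finite certificate, namely a crooked fundamental domain \cite{CDG}, \cite{DGK2}. A violation of the sign condition also has one. The counterexamples have neither, and Charette \cite{charette} showed that no fixed finite list of words suffices. For the related problem of maximizing the ratio of two length functions, Benda, Hummel, Noble and Velicheti \cite{BHNV} recently gave an algorithm that certifies a maximizing curve. It terminates under a gap hypothesis, and they doubt that there is one which always terminates.

The goal of this paper is to show that for two generators the obstruction never occurs over a number field. Let $\Gamma$ be the free group of rank two. We call a representation \emph{algebraic} if its matrix entries are algebraic numbers. Convex cocompact representations are understood to be faithful.

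\begin{theorem}\label{main1}
Let $\Gamma\to \mathrm{SO}_0(2,1)\ltimes\R^{2,1}$ be an algebraic representation with convex cocompact linear part. The action on $\R^{2,1}$ is proper if and only if the numbers $\alpha(\gamma)$, $\gamma\neq1$, are all positive or all negative.
\end{theorem}

For $j,\rho:\Gamma\to\PSL$ with $j$ Fuchsian, let
\[
K(j,\rho)=\sup_{\ell_j(\gamma)>0}\frac{\ell_\rho(\gamma)}{\ell_j(\gamma)},
\]
where $\ell$ denotes translation length.

\begin{theorem}\label{main2}
Let $j$ and $\rho$ be algebraic. Assume that $j$ is convex cocompact, or that $j$ and $\rho$ are marked once-punctured tori of finite area. If $K(j,\rho)$ is a rational number $\geq1$, it is attained by a simple closed geodesic.

In particular, if $j$ is convex cocompact and $\ell_\rho(\gamma)<\ell_j(\gamma)$ for all $\gamma\ne1$, then $K(j,\rho)<1$ and $\Gamma$ acts properly on anti-de Sitter space $\PSL$ by $g\mapsto\rho(\gamma)gj(\gamma)^{-1}$.
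\end{theorem}

\begin{theorem}\label{main3}
There is an algorithm which decides whether a representation as in Theorem~\ref{main1} acts properly. There is also an algorithm which, given $j,\rho$ as in Theorem~\ref{main2} and a rational $K\ge1$, decides whether $K(j,\rho)<K$.
\end{theorem}

All three follow from Theorem~\ref{core} and are proved in Section~\ref{sect:proofs}. We treat rank two only, which is where the counterexamples were found. The corresponding statements in higher rank remain open.

The arithmetic tool is Mahler's method \cite{mahler}. We use it for a chain of varying functional equations, as Loxton and van der Poorten \cite{LvdP} did for Hecke--Mahler series. The linearizing coordinates of Section~\ref{sect:lin} are analogues of B\"ottcher coordinates, to which Mahler's method was applied in one variable by Becker and Bergweiler \cite{BB}. The use of trace recursions on the Farey tree follows Bowditch \cite{bowditch}. The main new point is the functional transcendence in Section~\ref{sect:trans}.

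The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sect:traces}: {\it Simple closed curves and their traces.} We reduce to one statement about the one-holed torus.
\item Section~\ref{sect:lam}: {\it The lamination associated to a defect.} We find the irrational slope at which uniformity would fail.
\item Section~\ref{sect:lin}: {\it Linearizing along the lamination.} Along this slope the defect is given by a power series.
\item Section~\ref{sect:trans}: {\it The series is transcendental.} We continue it to all of Teichm\"uller space and compute its growth.
\item Section~\ref{sect:mahler}: {\it The arithmetic argument.}
\item Section~\ref{sect:proofs}: {\it Proper actions and the algorithm.}
\item Section~\ref{sect:open}: {\it Conjectures and open problems.}
\end{itemize}

\section{Simple closed curves and their traces}\label{sect:traces}
In this section we recall the results that reduce our theorems to simple closed curves, and state the main technical theorem.

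\subsection{Properness and maximal stretch}
Identify $\R^{2,1}$ with $\mathfrak{sl}_2(\R)$ by a linear isometry with algebraic coefficients. An affine action is then a pair $(j,u)$, where $j:\Gamma\to\PSL$ and $u$ is a cocycle, that is, an infinitesimal deformation of $j$. Up to a fixed nonzero factor, $\alpha(\gamma)$ is the derivative of $\ell_j(\gamma)$ in the direction $u$ \cite{GM}. In the next two statements the boundary curves of the convex core count as simple closed geodesics.

\begin{theorem}[\cite{GLM}, \cite{DGK1}, \cite{DGK2}]\label{known1}
Let $j$ be convex cocompact. The action $(j,u)$ is proper if and only if, possibly after replacing $u$ by $-u$, we have $\inf_{\gamma\neq1}\alpha(\gamma)/\ell_j(\gamma)>0$. This infimum is positive if and only if the infimum over simple closed geodesics is positive.
\end{theorem}

\begin{theorem}[\cite{thurston}, \cite{GK}]\label{known2}
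Let $j$ be convex cocompact and $\rho$ arbitrary. If $K(j,\rho)<1$, the action $g\mapsto\rho(\gamma)gj(\gamma)^{-1}$ on $\PSL$ is proper. If $K(j,\rho)\geq1$, then $K(j,\rho)$ is the supremum of $\ell_\rho/\ell_j$ over simple closed geodesics. The last assertion also holds for two marked hyperbolic structures of finite area on the same surface.
\end{theorem}

\subsection{Trace coordinates}
We use the following classical facts (cf.\ \cite{goldman}, \cite{MR}). Let $\Gamma=\langle a,b\rangle$ and lift representations to $\mathrm{SL}_2(\R)$. The nonperipheral simple closed curves on a one-holed torus correspond to the primitive vectors $\pm v\in\Z^2$. Let $x_v=x_{-v}$ be the trace of the curve $v$, and let $|v|$ be the $\ell^1$ norm.

A \emph{character} is a point $X=(x_{e_1},x_{e_2},x_{e_1+e_2})\in\R^3$. Each $x_v$ is an integer polynomial in $X$. For any basis $(v,w)$ of $\Z^2$ the functions $(x_v,x_w,x_{v+w})$ are again polynomial coordinates, and $x_{v+w}$, $x_{v-w}$ are the two roots $z$ of
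\begin{equation}\label{markov}
z^2-x_vx_wz+x_v^2+x_w^2+k-4=0,\qquad k=2-\operatorname{tr}[a,b].
\end{equation}
Define $\ell(v)\geq0$ by $2\cosh(\ell(v)/2)=\max(2,|x_v|)$.

For $k\geq4$, let $\T_k$ be the set of characters with this value of $k$ and all three coordinates greater than $2$. It is the Teichm\"uller space of tori with one boundary component of fixed length, or with a cusp if $k=4$. It is a connected real analytic surface. For $X\in\T_k$ all $x_v$ exceed $2$, and $\ell(v)/|v|$ is bounded above and below.

\begin{definition}
A \emph{defect} at $X\in\T_k$ is a function $\delta$ on primitive vectors of one of two types.
\begin{itemize}
\item (I) Given a tangent vector $\dot X\in\R^3$, let $\delta(v)=\dot\ell(v)$. We write $\dot k$ for the derivative of $k$, and set $q=1$.
\item (II) Given a character $X'$ and a rational number $K=p/q\geq1$, let $\delta(v)=K\ell(v)-\ell'(v)$. Primes indicate quantities computed at $X'$.
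\end{itemize}
The defect is \emph{algebraic} if $X$ and $\dot X$, or $X$ and $X'$, have algebraic coordinates.
\end{definition}

\begin{theorem}\label{core}
If $\delta$ is an algebraic defect and $\delta(v)>0$ for every primitive $v$, then $\inf_v\delta(v)/\ell(v)>0$.
\end{theorem}

The proof occupies the rest of this section and the next four.

\subsection{The addition formula}
For a basis $(v,w)$ put $S=e^{-\ell(v)}$ and $T=e^{-\ell(w)}$. Fix $k_0$ exceeding $|k|+1$, and also $|k'|+1$ in type (II).

\begin{lemma}\label{addition}
There is a series $g\in ST\,\Q[k][[S,T]]$, convergent for complex $|k|\le k_0$ and small $|S|,|T|$, with the following property. If $x_v,x_w$ are large and positive, and $x_{v+w}$ is the larger root of \eqref{markov}, then
\begin{equation}\label{add}
\ell(v+w)=\ell(v)+\ell(w)-g(S,T,k).
\end{equation}
\end{lemma}
\begin{proof}
Write $e^{-\ell(v+w)/2}=\sqrt{ST}\,H$. Solving \eqref{markov} gives
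\[
H^{-1}+STH=\tfrac12\Big((1+S)(1+T)+\sqrt{(1-S)^2(1-T)^2-4kST}\Big).
\]
The right side equals $1$ when $ST=0$. The implicit function theorem gives $H\in1+ST\,\Q[k][[S,T]]$. Take $g=2\log H$.
\end{proof}

Fix $\eta\leq1/16$ so small that $g$ converges and $|g|\le\log2$ for $|S|,|T|\le2\eta$. A basis is \emph{long} for a character if $x_v,x_w>2$, $S,T<\eta$, and $x_{v+w}$ is the larger root. The \emph{children} of $(v,w)$ are $(v+w,w)$ and $(v,v+w)$. The children of a long basis are long. Indeed, $x_{v+w}\geq x_v$ by \eqref{add}, so $x_v$ is the smaller root for the basis $(v+w,w)$, and symmetrically for the other child. Passing to a child multiplies $ST$ by at most $2\eta$.

For a basis which is long for $X$, and also for $X'$ in type (II), set
\[
Q=ST\,(1+|\delta(v)|+|\delta(w)|)\ \ \text{in type (I)},\qquad Q=ST+S'T'\ \ \text{in type (II)}.
\]
Differentiating \eqref{add}, or subtracting two instances of it, gives
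\begin{equation}\label{error}
|\delta(v+w)-\delta(v)-\delta(w)|\leq C_1Q .
\end{equation}
Here $C_1$ depends only on $k_0$ and on $\dot k$ or $K$. Shrink $\eta$ so that $C_1\eta^2\le1$. In type (I) the factor $1+|\delta(v)|+|\delta(w)|$ then at most triples on passing to a child. So in both types
\begin{equation}\label{decay}
Q(\text{child})\leq\tfrac38\,Q .
\end{equation}

\section{The lamination associated to a defect}\label{sect:lam}
In this section we show that Theorem~\ref{core} can fail only at an irrational slope. No arithmetic is used.

\subsection{Certified sectors}
Call a basis \emph{admissible} if it is long for $X$ and, in type (I), $Q<1$. Children of admissible bases are admissible.

\begin{lemma}\label{super}
There is $B>0$ such that $\delta(v+w)\geq\delta(v)+\delta(w)-B$ for every admissible basis.
\end{lemma}
\begin{proof}
In type (I) this is \eqref{error}. In type (II), \eqref{markov} gives
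\[
|x'_{v+w}|\le|x'_vx'_w|+\big(x_v'^2+x_w'^2+|k'-4|\big)^{1/2}.
\]
Hence $\ell'(v+w)\le\ell'(v)+\ell'(w)+C$ for every basis. Combine this with \eqref{add} for $X$.
\end{proof}

Call an admissible basis \emph{certified} if $\delta(v),\delta(w)>B$. Every primitive vector $Av+A'w$ with $A,A'\geq0$ is obtained by repeatedly passing to children. Induction gives
\begin{equation}\label{cert}
\delta(Av+A'w)-B\geq A(\delta(v)-B)+A'(\delta(w)-B).
\end{equation}
Thus $\delta/\ell$ has a positive lower bound in the closed sector spanned by a certified basis.

\begin{lemma}\label{fan}
Let $(v,w)$ be a basis with $\delta(w)>0$. There is $m_0$ such that $\delta/\ell$ has a positive lower bound in the closed sector spanned by $v+m_0w$ and $w$.
\end{lemma}
\begin{proof}
The traces $x_{v+mw}$ satisfy a linear recurrence in $m$. Therefore
\[
x_{v+mw}=A\,e^{m\ell(w)/2}+A'e^{-m\ell(w)/2},
\]
where $A>0$ and $A'$ depend smoothly on $X$. It follows that $\ell(v+mw)=m\ell(w)+O(1)$. In type (I) it follows as well that $\delta(v+mw)=m\delta(w)+O(1)$. In type (II) the recurrence for $X'$ gives $\ell'(v+mw)\le m\ell'(w)+O(\log m)$.

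So for $m\ge m_0$ we have $\delta(v+mw)-B\geq m\delta(w)/2$. The bases $(v+mw,v+(m+1)w)$ are admissible for large $m$, because the other root in \eqref{markov} is the fixed number $x_w$. Apply \eqref{cert} to each of them.
\end{proof}

\subsection{The path of an irrational slope}
Let $\theta$ be a vector of irrational slope. After replacing $b$ by $b^{-1}$ if necessary, we may take $\theta$ in the positive quadrant. Its \emph{path} is the sequence of bases $(v_n,w_n)$ which starts at $(e_1,e_2)$ and passes at each step to the child whose sector contains $\theta$. We record the choices as a word $\omega$ in two letters. Both letters occur infinitely often, and every such word comes from an irrational slope.

The vector kept at a step is a \emph{pivot}. A \emph{run} is a maximal string of consecutive steps with the same pivot. The lengths of the runs are the partial quotients of the slope.

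For every $X\in\T_k$ the bases of the path are eventually long. Indeed, $x_{v_n}$ and $x_{w_n}$ tend to infinity, so $x_{v_n+w_n}$ exceeds both for infinitely many $n$. The smaller root of \eqref{markov} is less than $\max(x_v,x_w)$ once these two traces are large. By \eqref{decay} the bases are then eventually admissible.

\begin{proposition}\label{slope}
Suppose that $\delta>0$ and $\inf\delta/\ell=0$. There is an irrational slope such that $\delta\leq2B$ on all but finitely many of its pivots. In type (II), after a change of the signs of $X'$ which preserves $\ell'$ and $k'$, the bases of its path are eventually long for $X'$.
\end{proposition}
\begin{proof}
By compactness there is a slope in no neighborhood of which $\delta/\ell$ has a positive lower bound. It is irrational, by Lemma~\ref{fan} applied to $(\pm v,w)$. No basis on its path is certified. If $w$ is kept in passing from an admissible basis $(v,w)$, and $\delta(w)>2B$, then $\delta(v+w)>B$ by Lemma~\ref{super}. The child would be certified, which proves the first assertion.

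For the second, take two steps $(v,w)\to(v+w,w)\to(v+w,v+2w)$ far along the path. Both $w$ and $v+w$ are pivots, so $\ell'\geq K\ell-2B$ on them. Twisting by a homomorphism $\Gamma\to\{\pm1\}$, we may assume that $x'_w$ and $x'_{v+w}$ are positive. Then
\[
x'_v+x'_{v+2w}=x'_wx'_{v+w}\geq e^{K\ell(v)/2+K\ell(w)-C}.
\]
On the other hand $|x'_v|\le2e^{K\ell(v)/2}$, because $\delta(v)>0$. Since $\ell(w)$ is large, $x'_{v+2w}$ is the larger root. Thus $(v+w,w)$ is long for $X'$.
\end{proof}

\section{Linearizing along the lamination}\label{sect:lin}
In this section we express the defect along the path as a convergent power series in the lengths.

\subsection{The linear part of the length}
By \eqref{add}, the two steps act on $(S,T)$ by
\[
(S,T)\mapsto(STe^g,T),\qquad (S,T)\mapsto(S,STe^g).
\]
These maps preserve the complex polydisc of radius $\eta$. Given a word $\omega$, let $(S_n,T_n)$ be the successive images of $(S,T)$. The column vector $\ell_n=(\ell(v_n),\ell(w_n))$ satisfies
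\[
\ell_{n+1}=M_n\ell_n-g(S_n,T_n,k)\,\epsilon_n .
\]
Here $M_n$ is the elementary matrix of the step, and $\epsilon_n$ is the standard basis vector in the position which changes. Define
\begin{equation}\label{f}
f^\omega(S,T,k)=\sum_{n\geq0}g(S_n,T_n,k)\,(M_n\cdots M_0)^{-1}\epsilon_n .
\end{equation}
The $n$th term is $O(2^n8^{-n}|ST|)$. Hence $f^\omega$ is holomorphic and is $O(|ST|)$, uniformly in $\omega$. By Cauchy's estimates the same bound holds for $S\partial_Sf^\omega$, $T\partial_Tf^\omega$ and $\partial_kf^\omega$ on a smaller polydisc.

The $n$th term has Taylor coefficients in $\Q[k]$, vanishes to order at least $n+2$, and involves only the first $n+1$ letters. So each Taylor coefficient of $f^\omega$ lies in $\Q[k]$ and depends on a bounded number of initial letters of $\omega$.

Write $\omega^n$ for $\omega$ with its first $n$ letters removed. If $(v_n,w_n)$ is long for a character $X$, define a linear functional $\Lambda_X$ on $\R^2$ by
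\begin{equation}\label{Lambda}
(\Lambda_X(v_n),\Lambda_X(w_n))=\ell_n-f^{\omega^n}(S_n,T_n,k).
\end{equation}
By \eqref{f}, the right side is multiplied by $M_n$ when $n$ increases by one. Thus $\Lambda_X$ is independent of $n$. To a defect we associate the linear functional
\[
L=\dot\Lambda_X\ \ \text{in type (I)},\qquad L=K\Lambda_X-\Lambda_{X'}\ \ \text{in type (II)}.
\]

\subsection{The series $\Psi$}
Put $\sigma=S^{1/q}$ and $\tau=T^{1/q}$. At a long basis $(v,w)$ with remaining word $\omega$, write $d=(\delta(v),\delta(w))$ and $f=f^\omega$. The equation $L=0$ reads
\begin{align}
d&=\dot k\,\partial_kf-d_1S\partial_Sf-d_2T\partial_Tf&&\text{in type (I)},\label{eqI}\\
d&=Kf(\sigma^q,\tau^q,k)-f(\sigma^pe^{d_1},\tau^pe^{d_2},k')&&\text{in type (II)}.\label{eqII}
\end{align}
Let $(\sigma,\tau)$ lie in a sufficiently small polydisc $\Delta$, independent of $\omega$. Then the right sides are contractions in $d$: on $\C^2$ in type (I), and on $\{|d_1|,|d_2|\leq1\}$ in type (II). Let $d=\Psi^\omega(\sigma,\tau)$ be the fixed point. It is holomorphic on $\Delta$, and
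\begin{equation}\label{Psi}
|\Psi^\omega(\sigma,\tau)|\leq C|\sigma\tau|^q=C|ST|
\end{equation}
uniformly in $\omega$. Its Taylor coefficients are determined recursively by those of $f^\omega$. They lie in the field $\mathbb K=\Q(k,\dot k)$ or $\Q(k,k')$, and each depends on a bounded number of initial letters of $\omega$.

Define
\begin{equation}\label{beta}
\beta=\begin{cases}\dot k&\text{in type (I)},\\ k-k'&\text{in type (II) with }K=1,\\ Kk&\text{in type (II) with }K>1.\end{cases}
\end{equation}
If $\beta=0$, then $d=0$ solves \eqref{eqI} or \eqref{eqII}, so $\Psi^\omega=0$.

\begin{proposition}\label{tangent}
Along the path given by Proposition~\ref{slope}, for all large $n$,
\[
(\delta(v_n),\delta(w_n))=\Psi^{\omega^n}(\sigma_n,\tau_n).
\]
Moreover $\beta\ne0$.
\end{proposition}
\begin{proof}
By \eqref{Lambda}, the values of $\delta$ and $L$ on $v_n$ and $w_n$ differ by $O(Q_n)$. By \eqref{decay}, $Q_n=O((3/8)^n)$, whereas $|v_n+w_n|\leq2^{n+1}$. So the difference is $o(1/|v_n+w_n|)$.

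In particular $L$ is bounded on the pivots. These tend to infinity in the direction $\theta$, so $L(\theta)=0$ and $L=\lambda\det(\,\cdot\,,\theta)$ for some $\lambda\in\R$. Normalize $|\theta|=1$ and write $\theta=a_nv_n+b_nw_n$ with $a_n,b_n>0$. Then
\[
L(v_n)=\lambda b_n,\qquad L(w_n)=-\lambda a_n,\qquad\max(a_n,b_n)\geq1/|v_n+w_n| .
\]
Each of $a_n,b_n$ is the larger one infinitely often. If $\lambda\neq0$, one of $\delta(v_n),\delta(w_n)$ is therefore negative for some $n$. This is excluded, so $L=0$.

It follows that $\delta(v_n),\delta(w_n)\to0$. For large $n$ the pair of these values solves \eqref{eqI} or \eqref{eqII} in the range where the solution is unique. Finally $\beta\neq0$ because $\delta>0$.
\end{proof}

\section{The series is transcendental}\label{sect:trans}
Let $G^\omega=\Psi^\omega_2$ in type (I), and $G^\omega=\exp\Psi_2^\omega$ in type (II). The result of this section is the following.

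\begin{theorem}\label{trans}
If $\beta\neq0$ and the runs of $\omega$ have bounded length, then $G^\omega$ is transcendental over $\C(\sigma,\tau)$.
\end{theorem}

Throughout the section $k$, $\dot k$ or $(k',K)$, and $\omega$ are fixed, while $X$ varies in $\T_k$. Let $\theta$ be the direction whose path is $\omega$.

\subsection{Continuation to Teichm\"uller space}
Given $X\in\T_k$, choose $n$ so that $(v_n,w_n)$ is long and $(\sigma_n,\tau_n)\in\Delta$. We define a defect at $X$ by prescribing
\[
(\delta(v_n),\delta(w_n))=\Psi^{\omega^n}(\sigma_n,\tau_n).
\]
In type (I), these values and $\dot k$ determine $\dot X$, because $(\ell(v_n),\ell(w_n),k)$ are local coordinates. In type (II), they determine a unique character $X'$ with the given $k'$ for which $(v_n,w_n)$ is long, provided $\Delta$ was chosen small enough.

This defect has $L=0$. By \eqref{error} and \eqref{Psi} its values on the next basis are small, so they are again given by $\Psi$. Hence the construction does not depend on $n$. Since $n$ can be chosen locally constant, $\dot X$ or $X'$ is a real analytic function of $X\in\T_k$. We obtain a real analytic function on $\T_k$,
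\[
Y=\delta(e_2)\ \ \text{in type (I)},\qquad Y=x'_{e_2}\,e^{-K\ell(e_2)/2}\ \ \text{in type (II)}.
\]
On the nonempty open set where one can take $n=0$, we have $Y=G^\omega$ in type (I), and $Y=(G^\omega)^{-1/2}+\tau^p(G^\omega)^{1/2}$ in type (II).

\subsection{Pinching a pivot}
Consider a run other than the first, with pivot $c=(c_1,c_2)$ and length $N\ge1$. Let $\{u_0,c\}$ be the basis at its start, and put $u_i=u_0+ic$. As unordered pairs, the path passes through
\[
\{u_0,-u_{-1}\},\ \{u_0,c\},\ \{u_1,c\},\ \dots,\ \{u_N,c\},\ \{u_N,u_{N+1}\}.
\]
For large $R$, let $X_{c,R}$ be the character with the given $k$ such that $x_{u_N}=x_{u_{N+1}}=R$ and $x_c$ is the smaller root of \eqref{markov}.

\begin{lemma}\label{pinch}
There is $C$ such that, for all large $R$ and all such runs, $X_{c,R}\in\T_k$, and at this point
\[
|\ell(e_1)-2c_2\log R|\le Cc_2,\qquad|\ell(e_2)-2c_1\log R|\le Cc_1,
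\]
\[
c_1R^{-2}\leq\delta(e_2)/\beta\leq Cc_1R^{-2}.
\]
In type (II) we also have $x'_{e_2}>2$.
\end{lemma}
\begin{proof}
For any character, write $R_1=x_{u_N}$, $R_2=x_{u_{N+1}}$ and $y=x_c$. Equation \eqref{markov} becomes
\begin{equation}\label{y}
(y-2)R_1R_2=k+(R_1-R_2)^2+y^2-4 .
\end{equation}
The recurrence $x_{u_{i-1}}=yx_{u_i}-x_{u_{i+1}}$ gives
\begin{equation}\label{cheb}
x_{u_{N-m}}=U_m(y)R_1-U_{m-1}(y)R_2,
\end{equation}
where $U_{-1}=0$, $U_0=1$ and $U_{m+1}=yU_m-U_{m-1}$. By induction,
\[
U_m(y)-U_{m-1}(y)=1+\tfrac12m(m+1)(y-2)+O((y-2)^2).
\]
We only use $m\le N+1$, so all error terms below are uniform.

At $X_{c,R}$, \eqref{y} gives $y-2=kR^{-2}+O(R^{-4})>0$. Hence $X_{c,R}\in\T_k$, and \eqref{cheb} gives
\begin{equation}\label{lengths}
\ell(u_{N-m})=\ell(u_N)+m(m+1)kR^{-2}+O(R^{-4}).
\end{equation}
The basis $\{u_N,u_{N+1}\}$ is on the path and is long, with $ST=O(R^{-4})$. By \eqref{Psi}, both $\delta(u_N)$ and $\delta(u_{N+1})$ are $O(R^{-4})$.

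In type (I) this says that $\dot R_i/R_i=O(R^{-4})$. Differentiating \eqref{y} gives $\dot y=\dot kR^{-2}+O(R^{-4})$. Differentiating \eqref{cheb} then gives
\[
\delta(u_{N-m})=m(m+1)\dot kR^{-2}+O(R^{-4}).
\]

In type (II) put $R'=2\cosh(K\ell(u_N)/2)$. This equals $R$ if $K=1$, and is comparable to $R^K$ in general. We have $R_i'=R'(1+O(R^{-4}))$, and $y'$ is the smaller root. So \eqref{y} gives $y'-2=k'R'^{-2}+O(R^{-4})$. By \eqref{cheb},
\[
\ell'(u_{N-m})=K\ell(u_N)+m(m+1)k'R'^{-2}+O(R^{-4}).
\]
Compare this with \eqref{lengths} and \eqref{beta}. In both types we obtain, as $R\to\infty$,
\begin{equation}\label{lead}
\delta(u_{N-m})=\big(m(m+1)\beta+o(1)\big)R^{-2}.
\end{equation}

Now consider the basis $(u_{-1},u_0)$. Its difference is $c$, whose trace is close to $2$. So it is long for $X$, and for $X'$ in type (II), and it has $Q=O(R^{-4})$. By \eqref{add}, \eqref{error} and \eqref{decay}, induction on its descendants gives
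\begin{equation}\label{sum}
\phi(Au_{-1}+A'u_0)=A\phi(u_{-1})+A'\phi(u_0)+O\big((A+A')R^{-4}\big).
\end{equation}
This holds for $\phi=\ell$ and $\phi=\delta$, and for all coprime $A,A'\geq0$. In type (II), $x'>2$ on all these vectors.

The vectors $u_0$ and $-u_{-1}$ have nonnegative entries and sum $c$. The vector $\pm e_i$ does not lie in the open sector they span. Therefore $e_i=\pm(Au_{-1}+A'u_0)$ with $A,A'\geq0$, and
\[
A+A'=|\det(e_i,u_0)|+|\det(e_i,u_{-1})|=|\det(e_i,c)| .
\]
This number is $c_2$ for $i=1$, and $c_1$ for $i=2$. The lemma follows from \eqref{sum}, together with \eqref{lengths} and \eqref{lead} for $m=N$ and $m=N+1$. For the lower bound on $\delta(e_2)/\beta$, note that $N(N+1)\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trans}]
Suppose that $G^\omega$ is algebraic. On an open subset of $\T_k$ we then have a relation
\begin{equation}\label{relation}
\sum_{(i,j)\in I}P_{ij}(Y)\,e^{i\ell(e_1)+j\ell(e_2)}=0,
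\end{equation}
where $I\subset\Z^2$ is finite and nonempty and the $P_{ij}$ are nonzero polynomials. By analytic continuation it holds on all of $\T_k$.

Evaluate it at $X_{c,R}$, with $R$ large and fixed, as the pivot $c$ tends to infinity along the path. Then $c_2/c_1\to\theta_2/\theta_1$, which is irrational. The numbers $i\theta_2/\theta_1+j$, $(i,j)\in I$, are thus separated by some $\varepsilon>0$. By Lemma~\ref{pinch}, one exponential in \eqref{relation} eventually exceeds every other by a factor of at least
\[
\exp\big(c_1(\varepsilon\log R-C)\big).
\]

In type (I), $|Y|$ is comparable to $c_1R^{-2}$. In type (II), $\log Y=-\delta(e_2)/2+O(1)$. In both cases Lemma~\ref{pinch} shows that $|Y|$ tends to $0$ or to $\infty$, and that $|\log|Y||\leq Cc_1$ eventually. Hence each $P_{ij}(Y)$ is eventually nonzero, with $|\log|P_{ij}(Y)||\le Cc_1$. The constants $C$ do not depend on $R$. For large $R$ a single term of \eqref{relation} therefore dominates the others, a contradiction.
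\end{proof}

\section{The arithmetic argument}\label{sect:mahler}
In this section we prove Theorem~\ref{core}. Assume that it fails for an algebraic defect $\delta$, and let $\omega$ be the path of Propositions~\ref{slope} and \ref{tangent}.

\subsection{Heights}
Let $h$ be the absolute logarithmic Weil height. We use two standard facts (cf.\ \cite[Chapter 3]{waldschmidt}). A nonzero algebraic number $\xi$ of degree at most $d$ satisfies Liouville's inequality
\[
\log|\xi|\geq-d\,h(\xi).
\]
If $P$ has algebraic coefficients and degree at most $D$ in each variable, then
\[
h(P(\xi_1,\xi_2,\xi_3))\le D\sum_i h(\xi_i)+C_P .
\]

The polynomial $x_v$ is the trace of a word of length $|v|$. Its degree and the logarithm of the sum of the absolute values of its coefficients are $O(|v|)$. So $x_v$, and $\dot x_v$ or $x'_v$, lie in a fixed number field and have height $O(|v|)$. Put
\[
y(v)=\delta(v)=\frac{2\dot x_v}{\sqrt{x_v^2-4}}\ \ \text{in type (I)},\qquad y(v)=e^{\delta(v)}\ \ \text{in type (II)}.
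\]
Since $e^{\ell(v)/2}$ is a root of $t^2-x_vt+1$ and $K$ is rational, the numbers $e^{-\ell(v)/q}$ and $y(v)$ are algebraic. They have bounded degree and height $O(|v|)$.

\begin{lemma}\label{runs}
The runs of $\omega$ have bounded length. The ratios $\varrho_n=\ell(v_n)/\ell(w_n)$ stay in a compact subset of $(0,\infty)$, and all their limit points are irrational.
\end{lemma}
\begin{proof}
A run of length $N$ with pivot $w$ ends at a basis $\{v+Nw,w\}$. If the run is far along the path, Proposition~\ref{tangent} and \eqref{Psi} give
\[
0<\delta(w)\le Ce^{-\ell(v+Nw)}\le Ce^{-N|w|/C}.
\]
Liouville's inequality for $y(w)$, or for $y(w)-1$ in type (II), gives $\delta(w)\geq e^{-C|w|}$. Hence $N$ is bounded. It follows that $|v_n|$ and $|w_n|$ are comparable, and so are their lengths.

Let $Z\subset(0,\infty)$ be the set of limit points of $\varrho_n$. By \eqref{add}, either $\varrho_{n-1}=\varrho_n-1+o(1)$ or $\varrho_{n-1}^{-1}=\varrho_n^{-1}-1+o(1)$. So if $\varrho\in Z$, then $\varrho-1$ or $(\varrho^{-1}-1)^{-1}$ belongs to $Z$. For rational $\varrho$ this step decreases the sum of the numerator and the denominator. It cannot be repeated forever, so $Z$ contains no rational number.
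\end{proof}

\subsection{The auxiliary function}
\begin{proof}[Proof of Theorem~\ref{core}]
Pass to a subsequence of indices $n$ along which $\varrho_n\to\varrho$ and $\omega^n$ converges letter by letter to a word $\omega^*$. The runs of $\omega^*$ have bounded length, and $\beta\neq0$. By Theorem~\ref{trans}, $G^{\omega^*}$ is transcendental. Its Taylor coefficients lie in the number field $\mathbb K$.

Let $D$ be a large integer. There is a nonzero polynomial $P\in\mathbb K[\sigma,\tau,Y]$, of degree at most $D$ in each variable, such that
\[
E(\sigma,\tau)=P\big(\sigma,\tau,G^{\omega^*}(\sigma,\tau)\big)
\]
vanishes to order at least $D^{3/2}$ at the origin. Indeed, this imposes at most $D^3$ linear conditions on $(D+1)^3$ unknowns. By transcendence, $E\neq0$. Since $\varrho$ is irrational, $E$ has a unique nonzero term $A\sigma^i\tau^j$ of least weight $i\varrho+j$. It satisfies $i+j\geq D^{3/2}$.

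Let $E_n=P(\sigma,\tau,G^{\omega^n})$. These functions are uniformly bounded on $\Delta$. For each fixed $M$, they have the same Taylor polynomial of degree $M$ as $E$ when $n$ is large. Also $\sigma_n=\tau_n^{\varrho_n}$ and $\tau_n\to0$. Choose $M$ with $M\min(\varrho,1)>i\varrho+j$. By Cauchy's estimates the terms of degree greater than $M$ are negligible, and we get
\[
\xi_n:=E_n(\sigma_n,\tau_n)=A\,\sigma_n^i\tau_n^j\,(1+o(1)).
\]
Thus for large $n$ we have $\xi_n\neq0$ and
\begin{equation}\label{upper}
\log|\xi_n|\leq-C^{-1}D^{3/2}|w_n|,
\end{equation}
with $C$ independent of $D$.

By Proposition~\ref{tangent}, $\xi_n=P(\sigma_n,\tau_n,y(w_n))$. This is an algebraic number whose degree is bounded independently of $n$ and $D$. Its height is at most $CD|w_n|+C_P$. Liouville's inequality gives, for large $n$,
\[
\log|\xi_n|\geq-C'D|w_n|,
\]
with $C'$ independent of $D$. For large $D$ this contradicts \eqref{upper}.
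\end{proof}

\section{Proper actions and the algorithm}\label{sect:proofs}
In this section we deduce the theorems of the introduction. The convex core of a convex cocompact representation of $\Gamma$ in $\PSL$ is a pair of pants or a one-holed torus. A pair of pants has only three simple closed geodesics. On a torus they are the boundary curve, if there is one, and the curves indexed by primitive vectors. In that case a suitable lift of $j$ has its character in $\T_k$.

\begin{proof}[Proof of Theorem~\ref{main1}]
The sign condition is necessary by Theorem~\ref{known1}. Conversely, after replacing $u$ by $-u$ if needed, the derivative of every length is positive. On a torus, these derivatives form an algebraic defect of type (I), and Theorem~\ref{core} applies. Only finitely many other simple closed geodesics remain in either case. So the derivative of $\ell$, divided by $\ell$, has a positive lower bound on simple closed geodesics. The action is proper by Theorem~\ref{known1}.
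\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Suppose that $K=K(j,\rho)\geq1$ is rational and is not attained by a simple closed geodesic. Then $K\ell_j-\ell_\rho$ is positive on all of them. On a torus it is an algebraic defect of type (II). As above, Theorem~\ref{core} shows that the supremum of $\ell_\rho/\ell_j$ over simple closed geodesics is less than $K$. This contradicts Theorem~\ref{known2}.

If $\ell_\rho<\ell_j$ on all nontrivial elements, then $K(j,\rho)\le1$, and the value $1$ is excluded by the first part. Properness follows from Theorem~\ref{known2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Algebraic numbers are given by their minimal polynomials and isolating intervals. By Theorems~\ref{known1} and \ref{known2}, we must decide whether $\delta/\ell$ has a positive lower bound on simple closed geodesics. Here $\delta$ is $\alpha$, $-\alpha$ or $K\ell_j-\ell_\rho$. The sign of $\delta$ on a given curve is decided by comparing algebraic numbers.

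The surface is a torus exactly when $\operatorname{tr}j([a,b])\le-2$. Otherwise we enumerate bases $(a',b')$ of $\Gamma$ until we find one whose lifts satisfy $\operatorname{tr}a',\operatorname{tr}b'>2$ and $\operatorname{tr}a'b'<-2$. Then $a'$, $b'$ and $a'b'$ are the three boundary curves (cf.\ \cite{goldman}), and we test them.

On a torus we test the boundary curve, if there is one, and then run two searches in parallel. The first looks for a primitive $v$ with $\delta(v)\le0$. If it finds one, the answer is no.

The second lists the sectors spanned by certified bases, and the sectors given by Lemma~\ref{fan} for vectors $w$ with $\delta(w)>0$. This is effective. Rational values of $\eta$, $C_1$ and $B$ can be computed from the explicit formula in Lemma~\ref{addition}, and $m_0$ can be computed from the recurrences in Lemma~\ref{fan}. Being certified is a finite set of strict inequalities between computable real numbers. If finitely many listed sectors cover all slopes, the answer is yes.

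Suppose that the first search never stops. By Theorem~\ref{core}, $\delta(v)\to\infty$ as $|v|\to\infty$. So the path of every irrational slope contains a certified basis. Every rational slope is interior to the union of two sectors from Lemma~\ref{fan}. By compactness the second search stops.
\end{proof}

\section{Conjectures and Open Problems}\label{sect:open}
Theorems~\ref{known1} and \ref{known2} hold in every rank, and we expect the same of our results.

\begin{conjecture}
Theorems~\ref{main1}, \ref{main2} and \ref{main3} hold for convex cocompact free groups of any rank.
\end{conjecture}

There are two difficulties. On a larger surface the limiting ratios of lengths can satisfy rational relations, so the auxiliary function need not have a single dominant term. Also, the complementary regions of a minimal lamination can have moduli other than their boundary lengths. These would enter the coefficients of $\Psi$, and they need not be algebraic.

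\begin{problem}
Is Thurston's distance between two algebraic once-punctured tori always attained by a simple closed geodesic?
\end{problem}

Theorem~\ref{main2} answers this when the stretch factor is rational. For irrational $K$, the quantities $S^K$ and $T^K$ in \eqref{eqII} are two new variables, and the count of linear conditions in Section~\ref{sect:mahler} fails.

\begin{problem}
Bound the running time of the algorithms in Theorem~\ref{main3} in terms of the degree and height of the input.
\end{problem}

\begin{thebibliography}{99}
\bibitem{BB} P.-G. Becker and W. Bergweiler. \emph{Transcendency of local conjugacies in complex dynamics and transcendency of their values.} Manuscripta Math. 81 (1993).
\bibitem{BHNV} A. Benda, J. Hummel, K. Noble and P. Velicheti. \emph{Certifying the maximal stretch ratio for a pair of convex cocompact Fuchsian free group representations.} arXiv:2612.02643.
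\bibitem{bowditch} B. Bowditch. \emph{Markoff triples and quasifuchsian groups.} Proc. London Math. Soc. 77 (1998).
\bibitem{charette} V. Charette. \emph{Non-proper actions of the fundamental group of a punctured torus.} arXiv:math/0311040.
\bibitem{CDG} V. Charette, T. Drumm and W. Goldman. \emph{Proper affine deformations of the one-holed torus.} Transform. Groups 21 (2016).
\bibitem{DDGS} J. Danciger, T. Drumm, W. Goldman and I. Smilga. \emph{Proper actions of discrete groups of affine transformations.} arXiv:2002.09520.
\bibitem{DGK1} J. Danciger, F. Gu\'eritaud and F. Kassel. \emph{Geometry and topology of complete Lorentz spacetimes of constant curvature.} Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{DGK2} J. Danciger, F. Gu\'eritaud and F. Kassel. \emph{Margulis spacetimes via the arc complex.} Invent. Math. 204 (2016).
\bibitem{goldman} W. Goldman. \emph{Trace coordinates on Fricke spaces of some simple hyperbolic surfaces.} Handbook of Teichm\"uller Theory II, EMS (2009).
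\bibitem{GLM} W. Goldman, F. Labourie and G. Margulis. \emph{Proper affine actions and geodesic flows of hyperbolic surfaces.} Ann. of Math. 170 (2009).
\bibitem{GM} W. Goldman and G. Margulis. \emph{Flat Lorentz 3-manifolds and cocompact Fuchsian groups.} Contemp. Math. 262 (2000).
\bibitem{gueritaud} F. Gu\'eritaud. \emph{Lengthening deformations of singular hyperbolic tori.} Ann. Fac. Sci. Toulouse Math. 24 (2015).
\bibitem{GK} F. Gu\'eritaud and F. Kassel. \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds.} Geom. Topol. 21 (2017).
\bibitem{LvdP} J. Loxton and A. van der Poorten. \emph{Arithmetic properties of certain functions in several variables III.} Bull. Austral. Math. Soc. 16 (1977).
\bibitem{mahler} K. Mahler. \emph{Arithmetische Eigenschaften der L\"osungen einer Klasse von Funktionalgleichungen.} Math. Ann. 101 (1929).
\bibitem{margulis} G. Margulis. \emph{Free properly discontinuous groups of affine transformations.} Dokl. Akad. Nauk SSSR 272 (1983).
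\bibitem{MR} G. McShane and I. Rivin. \emph{A norm on homology of surfaces and counting simple geodesics.} Internat. Math. Res. Notices (1995).
\bibitem{thurston} W. Thurston. \emph{Minimal stretch maps between hyperbolic surfaces.} arXiv:math/9801039.
\bibitem{waldschmidt} M. Waldschmidt. \emph{Diophantine approximation on linear algebraic groups.} Grundlehren 326, Springer (2000).
\end{thebibliography}

\end{document}
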